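\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Fi}{\mathcal F}
\newcommand{\Li}{\mathcal L}
\newcommand{\Gi}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\sig}{\sigma}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Potts antiferromagnets on periodic quadrangulations]
{Low-temperature order in the three-state Potts antiferromagnet on general periodic quadrangulations}
\author{Claude}
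\date{Autonomous unpublished manuscript}

\begin{abstract}
Koteck\'y, Sokal and Swart proved that the three-state Potts antiferromagnet is ordered at low temperature on quasi-transitive plane quadrangulations in which one sublattice is a triangulation. We treat general periodic quadrangulations. In the hyperbolic plane all of them are ordered, with explicit bounds on the temperature and the magnetization that depend only on the mean degree. In the Euclidean plane they are ordered unless the zero-temperature model is critical, in the sense that monochromatic paths on both sublattices obey a power-law lower bound. A comparison with the Ising model rules out criticality for all triangulations and for further lattices. We also show that self-dual Euclidean lattices are critical, and we disprove the conjecture that all other lattices are ordered at zero temperature.
\end{abstract}

\maketitle
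{\small\tableofcontents}

\section{Introduction and main results}

\subsection{Introduction}

A plane quadrangulation $G=(V,E)$ is bipartite, say $V=V_0\cup V_1$. The diagonals of its faces turn $V_0$ and $V_1$ into a dual pair of plane graphs $G_0$ and $G_1$, called the sublattices. In the three-state Potts antiferromagnet on $G$, a preference for one color on $V_0$ leaves more choices on $V_1$. Whether this gain of entropy produces long-range order depends on the lattice. It does so on the diced lattice \cite{KSS08}, while on the square lattice the zero-temperature model is rough \cite{CPST}.

Koteck\'y, Sokal and Swart \cite[Theorem~1.1]{KSS} proved low-temperature order whenever $G_0$ is a 3-connected quasi-transitive triangulation with one end. They use the triangulation to weigh an entropic cost $2^{-L}$ for a contour of length $L$ against the number of such contours in the cubic graph $G_1$. For general quadrangulations they reported numerical evidence that order goes with the failure of self-duality. This later became a conjecture \cite{LDJSS,LDJS}: the zero-temperature model should be critical if $G_0\cong G_1$, and ordered otherwise.

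In this paper we assume nothing about the faces of $G_0$, and we do not count contours. We show instead that a positive fraction of the vertices lie in large two-colored clusters, and that this implies spontaneous magnetization. In the hyperbolic plane such clusters are forced by topology. In the Euclidean plane they come from a renormalization argument around the zero-temperature model.

\subsection{Statement of the results}

Our quadrangulations are simple and locally finite, and all their faces are bounded by 4-cycles. The sublattices may have multiple edges. We call $G$ \emph{periodic} if it is the lift to the universal cover of a finite graph on a closed orientable surface of genus $g\ge1$. Let $\Pi$ be the deck group. After passing to a double cover if necessary, $\Pi$ preserves $V_0$ and $V_1$. If the quotient has $f$ faces and mean degree $\bar d$, Euler's formula gives
\begin{equation}\label{delta}
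\delta:=1-\frac4{\bar d}=\frac{2g-2}{f}.
\end{equation}
We call $G$ \emph{Euclidean} if $\delta=0$ and \emph{hyperbolic} if $\delta>0$.

Every quadrangulation for which $G_0$ is 3-connected, quasi-transitive and one-ended is periodic. Indeed, by Babai's theorem (\cite{Babai}, see \cite[Appendix~A.4]{KSS}) its automorphisms act as a cocompact discrete group of isometries of the Euclidean or hyperbolic plane. Such a group has a torsion-free, orientation-preserving subgroup of finite index.

A configuration is a map $\sig\colon V\to\{1,2,3\}$, and each monochromatic edge of $G$ has weight $e^{-\beta}$. Gibbs measures are defined by the DLR conditions. The specification at $\beta=\infty$ is the limit of those at finite $\beta$, as in \cite{KSS}.

We say that $G$ is \emph{ordered} if there exist $\beta_0<\infty$ and $\eps>0$ with the following property. For every $\beta\in[\beta_0,\infty]$ and $k\in\{1,2,3\}$ there is a $\Pi$-invariant Gibbs measure $\mu_{k,\beta}$ such that
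\begin{itemize}
\item[(a)] $\mu_{k,\beta}(\sig_v=k)\ge\frac13+\eps$ for all $v\in V_0$;
\item[(b)] $\mu_{k,\beta}(\sig_v=k)\le\frac13-\eps$ for all $v\in V_1$;
\item[(c)] $\mu_{k,\beta}(\sig_u=\sig_v)\le\frac12e^{-\beta}$ for all $\{u,v\}\in E$.
\end{itemize}
This is the conclusion of \cite[Theorem~1.1]{KSS}, strengthened by invariance and by a universal constant in (c). Our measures treat the two colors other than $k$ symmetrically. They are therefore affinely independent, so there are at least three extremal Gibbs measures.

\begin{theorem}[Order on all hyperbolic lattices]\label{T:hyp}
Every hyperbolic periodic quadrangulation is ordered, and any $\beta_0>\log(4/\delta)$ can be used. Moreover, the degree-weighted average of $|\mu_{k,\beta}(\sig_v=k)-\frac13|$ over a fundamental domain is at least $(\delta-4e^{-\beta})/8$.
\end{theorem}

For example, the tiling with $p\ge5$ squares at each vertex is ordered for $\beta>\log(4p/(p-4))$, although its two sublattices are isomorphic.

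For the Euclidean case we need a notion of criticality. For $y\in V_i$ and $r\ge1$, let $W_r(y)\subset V_i$ be the ball of radius $r$ around $y$ in $G_i$, together with the finite components of its complement. Give color 1 to all of $V_i\setminus W_r(y)$, and extend this to a uniformly random proper coloring of $W_r(y)$ and its neighbors in $G$. Set
\begin{equation}
\theta_i(r):=\max_{y\in V_i}\ \Pb\big(\text{a path of color 1 in $G_i$ joins $y$ to }V_i\setminus W_r(y)\big).
\end{equation}
We call a Euclidean lattice \emph{critical} if there is $c>0$ such that $\theta_0(r)\ge c/r$ and $\theta_1(r)\ge c/r$ for all $r\ge1$.

\begin{theorem}[Dichotomy for Euclidean lattices]\label{T:euc}
Let $G$ be a Euclidean periodic quadrangulation. Either $G$ is critical, or one of $\theta_0,\theta_1$ decays exponentially and $G$ is ordered.
\end{theorem}

Let $J_c(G_1)$ be the critical coupling of the ferromagnetic Ising model on $G_1$ with edge weights $e^{J\tau_u\tau_v}$.

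\begin{corollary}[Explicit criterion]\label{C:ising}
A Euclidean periodic quadrangulation with $\tanh J_c(G_1)>\frac12$ is ordered. This condition holds whenever $G_0$ is a triangulation, and also when $G_0$ is the snub square lattice.
\end{corollary}

Theorem~\ref{T:hyp} and Corollary~\ref{C:ising} together contain \cite[Theorem~1.1]{KSS}. Our last result concerns self-duality.

\begin{theorem}[Self-duality is not the criterion]\label{T:dual}
\leavevmode
\begin{itemize}
\item[(i)] Every Euclidean periodic quadrangulation satisfies $\theta_0(r)+\theta_1(r)\ge c/r$ for some $c>0$. In particular, it is critical if $G_0\cong G_1$.
\item[(ii)] Let $G_0$ be obtained from $\Z^2$ by replacing each edge with two parallel paths of length two. Then $G_0\not\cong G_1$, and the densities of $V_0$ and $V_1$ are in the ratio $5:3$. Give color $1$ to a circuit of either sublattice that follows the boundary of a large square, and choose a uniform proper coloring inside. As the square grows, the color of every fixed vertex converges in law to the uniform distribution.
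\end{itemize}
\end{theorem}

\subsection{Discussion}

To our knowledge, \cite{KSS} has remained the most general rigorous result on order for this model on plane quadrangulations. Huang et al.\ \cite{Huang} constructed special families of planar lattices that are ordered for arbitrarily many colors. On $\Z^d$ with $d$ large, order at low positive temperature is due to Feldheim and Spinka \cite{FS19}. On $\Z^2$ at zero temperature, delocalization was proved in \cite{CPST}. It holds more generally for the six-vertex model with $a=b\le c\le a+b$ \cite{DKMO,GL}.

Theorem~\ref{T:hyp} shows that in the hyperbolic plane no asymmetry between the sublattices is needed. Any positive density of negative curvature suffices. Theorem~\ref{T:euc} makes precise the heuristic in \cite[Section~1.3]{KSS} that the zero-temperature model is ordered or critical, and shows that in the noncritical case the order survives heating.

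Theorem~\ref{T:dual}(ii) refutes the zero-temperature assertion of \cite[Conjecture~1.1(b)]{LDJS}. The graph $G_0$ in this example is not 3-connected. That conjecture does not require 3-connectivity, and its authors test it on decorated lattices of a similar kind.

Several of our tools are known. The cluster representation is that of Wang, Swendsen and Koteck\'y \cite{WSK}. It was used for correlation inequalities by Ferreira and Sokal \cite{FS99} and for the magnetization in \cite[Section~5]{KSS}. Our use of topology is a finite-surface counterpart of a result of Benjamini and Schramm \cite{BS}: an invariant percolation in the hyperbolic plane or its dual must have an infinite cluster. The representation of heights modulo 4 and its monotonicity appear in \cite{GP,Lis,GL}. The Ising comparison uses a random-cluster expansion of the Ashkin--Teller model, as in \cite{PV}.

\subsection{Some further open problems}

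1) We do not prove that a critical Euclidean lattice fails to be ordered. Such a proof would turn Theorem~\ref{T:euc} into an equivalence.

2) Our method says nothing about critical lattices at positive temperature, including $\Z^2$.

3) The questions of \cite[Section~1.4]{KSS} on extremality and on the exact number of phases are not settled here.

\subsection{Plan of this paper}

Section~\ref{S:structure} states five lemmas and deduces Theorems~\ref{T:hyp} and \ref{T:euc} and Corollary~\ref{C:ising} from them. Section~\ref{S:hyp} treats hyperbolic lattices. Sections~\ref{S:zero} and \ref{S:pos} treat Euclidean lattices at zero and positive temperature. Section~\ref{S:magnet} passes from large clusters to magnetization, and Section~\ref{S:dual} proves Theorem~\ref{T:dual}.

\section{Main structure of the proofs}\label{S:structure}

\subsection{Kempe clusters}

Throughout, $x:=e^{-\beta}$. Let $H$ be a finite bipartite multigraph with parts $V_0$ and $V_1$, and let $0<x<1$. Put $\zeta_v=1$ on $V_0$ and $\zeta_v=-1$ on $V_1$. Given weights $\lambda_v\ge0$ and a field $t\ge0$, define
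\[
M(\sig):=\sum_v\lambda_v\zeta_v\big(\one_{\sig_v=1}-\tfrac13\big),\qquad
\mu_t(\sig)\propto x^{\#\{\text{monochromatic edges}\}}\,e^{tM(\sig)} .
\]
Given $\sig$, declare each properly colored edge \emph{open} with probability $1-x$, independently, and let $\omega$ be the set of open edges. The joint law $\Pb_t$ gives weight $e^{tM(\sig)}(1-x)^{|\omega|}x^{|E(H)\setminus\omega|}$ to each pair $(\sig,\omega)$ in which no open edge is monochromatic.

An \emph{$\{a,b\}$-cluster}, or Kempe cluster, is a component of the graph formed by the vertices of colors $a,b$ and the open edges between them. We write $\Li_\kappa$ for the union of the $\{1,2\}$-clusters with at least $\kappa$ vertices.

Let $\Fi$ be the $\sigma$-field generated by $\omega$ and the set of vertices of color 3. A $\{1,2\}$-cluster $C$ has two proper colorings. We call it \emph{aligned} if it has color 1 on $V_0$ and color 2 on $V_1$. The form of the joint weight shows that, given $\Fi$, the clusters are aligned independently, with odds $\exp(t\sum_{v\in C}\lambda_v)\ge1$.

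Put $\alpha_v=1$ on aligned clusters, $\alpha_v=-1$ on the other $\{1,2\}$-clusters, and $\alpha_v=0$ on color 3. Then
\begin{equation}\label{griff}
\E_t[\alpha_v\mid\Fi]\ge0,\qquad \E_t[\alpha_u\alpha_v\mid\Fi]\ge0 .
\end{equation}
The same holds for the pair $\{1,3\}$, and for the pair $\{2,3\}$, where the odds are even. For a measure $\mu$ that is symmetric in the colors 2 and 3 we write
\begin{equation}\label{mv}
m_v:=\zeta_v\big[\mu(\sig_v=1)-\mu(\sig_v=2)\big]=\tfrac32\,\zeta_v\big[\mu(\sig_v=1)-\tfrac13\big].
\end{equation}

\subsection{The basic lemmas}

The first two lemmas produce large clusters in zero field.

\begin{lemma}[Large clusters on a surface]\label{L:surface}
Let $H$ be a bipartite quadrangulation of a closed orientable surface of genus $g\ge1$, with face set $F$. Suppose that its shortest noncontractible cycle has length $\kappa\ge5$. Then
\[
\E_0\sum_{v\in\Li_\kappa}\deg v\ \ge\ 2g-4x|F| .
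\]
\end{lemma}

We draw a Euclidean lattice and its sublattices so that $\Pi=\Z^2$ acts by translations, and we measure distances in the sup norm. Let $U_L$ consist of $V_1\cap[-L,L]^2$ and the finite components of its complement in $G_1$. Let $H_L$ be the graph formed by the edges of $G$ that meet $U_L$, where all vertices of $V_0$ with a neighbor outside $U_L$ are identified to one vertex $\pa$.

\begin{lemma}[Large clusters in a box]\label{L:box}
Let $G$ be Euclidean with $\liminf_r r\theta_1(r)=0$. Then $\theta_1$ decays exponentially. Moreover, there exist $\beta_0<\infty$, $c>0$ and an integer $n$ such that, on $H_L$,
\[
\E_0\big|\Li_{cL}\setminus\{\pa\}\big|\ \ge\ cL^2
\]
for all $\beta\in[\beta_0,\infty)$ and all sufficiently large multiples $L$ of $n$.
\end{lemma}

The next two lemmas hold on every finite bipartite multigraph $H$.

\begin{lemma}[Positive magnetization]\label{L:magnet}
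For all $t>0$ and $\kappa>0$,
\[
\E_tM\ \ge\ \frac12\,\E_0\sum_{v\in\Li_\kappa}\lambda_v-\frac{|V(H)|\log2}{\kappa t}.
\]
\end{lemma}

\begin{lemma}[Neighboring vertices]\label{L:edge}
Under $\mu_t$, adjacent vertices $u,v$ satisfy
\[
\mu_t(\sig_u=\sig_v)\le\frac{x}{2+x},\qquad m_u\ \ge\ \frac{1-x}{2+x}\,m_v\ \ge\ 0 .
\]
\end{lemma}

\begin{lemma}[Comparison with the Ising model]\label{L:ising}
If $G$ is Euclidean and $\tanh J_c(G_1)>\frac12$, then $\theta_1$ decays exponentially.
\end{lemma}

\subsection{Proof of the main theorems, given the basic lemmas}

We may take $k=1$ and assume $x\le\frac14$. It suffices to construct, for each $\beta\in[\beta_0,\infty)$, a $\Pi$-invariant Gibbs measure with three properties:
\begin{itemize}
\item it is symmetric in the colors 2 and 3;
\item it satisfies the inequalities of Lemma~\ref{L:edge} on every edge;
\item it has $m_v\ge c$ for some $v$, with $c>0$ independent of $\beta$.
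\end{itemize}
Indeed, every vertex $u$ is within a bounded distance $R$ of the orbit of $v$, and $(1-x)/(2+x)\ge\frac13$. Hence $m_u\ge3^{-R}c$, which gives (a) and (b) by \eqref{mv}. Property (c) is part of Lemma~\ref{L:edge}. Any subsequential limit as $\beta\to\infty$ is a zero-temperature Gibbs measure with the same bounds.

\begin{proof}[Proof of Theorem~\ref{T:hyp}]
Surface groups are residually finite \cite{Hempel}. For each $\kappa$, only finitely many conjugacy classes of $\Pi$ move some vertex by at most $\kappa$. So there are normal subgroups $\Pi_j$ of finite index such that the shortest noncontractible cycle of $H_j:=G/\Pi_j$ has length $\kappa_j\to\infty$.

Let $F_j$ be the face set of $H_j$ and $g_j$ its genus. By \eqref{delta}, $2g_j\ge\delta|F_j|$ and $|V(H_j)|\le|F_j|$. Take $\lambda_v=\deg v$ and $t_j=\kappa_j^{-1/2}$. Since $\sum_v\deg v=4|F_j|$, Lemmas~\ref{L:surface} and \ref{L:magnet} give
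\[
\frac{\E_{t_j}M}{\sum_v\deg v}\ \ge\ \frac{\delta-4x}{8}-\frac{\log2}{4\sqrt{\kappa_j}} .
\]
Lift $\mu_{t_j}$ to $G$. The lift is $\Pi$-invariant because $\Pi_j$ is normal. Every finite part of $G$ embeds in $H_j$ for large $j$, and $t_j\to0$. Hence any subsequential limit is a Gibbs measure in zero field. It inherits the color symmetry, the inequalities of Lemma~\ref{L:edge}, and the lower bound $(\delta-4x)/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:euc}]
Each $\theta_i(r)$ is positive. So if $G$ is not critical, then $\liminf_r r\theta_i(r)=0$ for some $i$. Apply Lemma~\ref{L:box}, with the sublattices exchanged if $i=0$.

Now use Lemma~\ref{L:magnet} on $H_L$ with $\kappa=cL$, $t=L^{-1/2}$, $\lambda_\pa=0$, and $\lambda_v=1$ for $v\ne\pa$. Since $|V(H_L)|=O(L^2)$, we obtain $\E_tM\ge cL^2/4$ for large $L$.

Extend the configuration arbitrarily to $G$, average its law over the translations in $\Z^2\cap[-L,L]^2$, and let $L\to\infty$ along a subsequence. The boundary has vanishing density and $t\to0$. The limit is therefore an invariant Gibbs measure with the three required properties.
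\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:ising}]
The first assertion follows from Lemma~\ref{L:ising} and Theorem~\ref{T:euc}.

If $G_0$ is a triangulation, then $G_1$ is cubic, and its connective constant $\alpha$ is less than 2 \cite[Lemma~3.3]{KSS}. Fisher's bound $\tanh J_c(G_1)\ge1/\alpha$ \cite{Fisher} then gives the condition.

For the snub square lattice, $\tanh J_c(G_0)$ is the root in $(0,1)$ of
\[
1-2z-z^2-4z^3-9z^4+6z^5-7z^6 .
\]
The Kac--Ward polynomial is computed in \cite{Codello}, and its root is the critical point by \cite{CD}. The value at $z=\frac13$ is $-16/729$, so the root $z_c$ is less than $\frac13$. By Kramers--Wannier duality \cite{CD}, $\tanh J_c(G_1)=(1-z_c)/(1+z_c)>\frac12$.
\end{proof}

\section{The hyperbolic case}\label{S:hyp}

\subsection{Diagonals and homology}

Let $H$ be as in Lemma~\ref{L:surface}. Each face contains one edge of each sublattice, so we identify both edge sets with $F$. For $\xi\subset F$, let $r_i(\xi)$ be the dimension of the subspace of the first homology over $\F_2$ that is represented by cycles of sublattice $i$ inside $\xi$. We include a proof of the following standard identity.

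\begin{lemma}[Duality of ranks]\label{L:rank}
For every $\xi\subset F$ we have $r_0(\xi)+r_1(F\setminus\xi)=2g$.
\end{lemma}

\begin{proof}
Let $B_i\subset Z_i\subset\F_2^F$ be the spaces of boundaries and of cycles of sublattice $i$. Then $Z_1=B_0^\perp$, $B_1=Z_0^\perp$ and $\dim Z_0-\dim B_0=2g$. Also
\[
r_i(\xi)=\dim(Z_i\cap\F_2^\xi)-\dim(B_i\cap\F_2^\xi).
\]
For any subspace $Y$, the space $Y^\perp\cap\F_2^{F\setminus\xi}=(Y+\F_2^\xi)^\perp$ has dimension $|F|-|\xi|-\dim Y+\dim(Y\cap\F_2^\xi)$. Apply this to $Y=B_0$ and $Y=Z_0$, and subtract.
\end{proof}

\subsection{Large clusters on a surface}

\begin{proof}[Proof of Lemma~\ref{L:surface}]
Read colors modulo 3. Every properly colored face has three consecutive corners $u,w,v$ with colors $a,a+1,a$ for some $a$. To see this, note that some diagonal has both ends of one color $b$. If another corner has color $b+1$, take $a=b$. Otherwise both other corners have color $b-1$, and we take $a=b-1$.

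Choose such a triple in each properly colored face, as a function of $\sig$. Call a face \emph{intact} if it is properly colored and the edges $uw$ and $wv$ are open. Let $N$ be the number of faces that are not intact. By Lemma~\ref{L:edge},
\begin{equation}\label{broken}
\E_0N\le\Big(\frac{4x}{2+x}+2x\Big)|F|\le4x|F| .
\end{equation}

Let $\xi_i$ be the set of intact faces whose chosen diagonal $uv$ belongs to sublattice $i$. Removing one edge lowers $r_i$ by at most one. Thus Lemma~\ref{L:rank} gives
\begin{equation}\label{ranks}
r_0(\xi_0)+r_1(\xi_1)\ge2g-N .
\end{equation}

Each component of the graph formed by the diagonals in $\xi_i$ has a single color $a$. Replace each of its diagonals by the corresponding path $uwv$. This is a homotopy, and it moves the whole component into one $\{a,a+1\}$-cluster. If that cluster has fewer than $\kappa$ vertices, then all its cycles are contractible, so the component contributes nothing to $r_i(\xi_i)$. The remaining components contribute at most their number of edges.

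By \eqref{ranks}, at least $2g-N$ faces therefore have three corners in a Kempe cluster with at least $\kappa$ vertices. A vertex $v$ is a corner of $\deg v$ faces. Hence the sum of the degrees over all such clusters, of all three color pairs, is at least $3(2g-N)$. Under $\Pb_0$ the three pairs contribute equally in expectation, and \eqref{broken} completes the proof.
\end{proof}

\section{The Euclidean case at zero temperature}\label{S:zero}

From now on $G$ is Euclidean, except in Section~\ref{S:magnet}. Constants $c,C$ may depend on $G$. Everything in this section also holds with the sublattices exchanged.

\subsection{Spin model}

For a graph $\Gamma$, let $k(\Gamma)$ be its number of components, including isolated vertices. Let $\cyc(\Gamma)$ be the dimension of its cycle space, and $\odd(\Gamma)$ its set of vertices of odd degree.

Let $U\subset V_1$ be finite, and write $G_1[U]$ for the induced subgraph. For $s\in\{\pm1\}^U$, let $\eta(s)$ be the spanning subgraph of $G_1[U]$ formed by the edges whose ends have equal spins. Define
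\[
\nu_U(s):=\frac{2^{\cyc(\eta(s))}}{Z_U}.
\]
If $V_1\setminus U$ is connected in $G_1$, we also define a measure on spins that equal $+1$ outside $U$:
\[
\nu_U^+(s)\propto2^{\,k_{\rm fin}(s)-d(s)} .
\]
Here $d(s)$ counts the edges of $G_1$ with unequal spins, and $k_{\rm fin}(s)$ counts the finite components of constant spin. Equivalently, contract $V_1\setminus U$ to one vertex of spin $+1$ and use the weight $2^{\cyc(\eta(s))}$.

\begin{lemma}[Spin representation]\label{L:spin}
Let $U\subset V_1$ be finite with connected complement. A uniform proper coloring with color $1$ on $V_1\setminus U$ can be coupled to $s\sim\nu_U^+$ so that neighbors in $G_1$ have equal colors exactly when they have equal spins.
\end{lemma}

\begin{proof}
A proper coloring is the reduction modulo 3 of a height function $h\colon V\to\Z$ that changes by $\pm1$ along each edge. The ends of a diagonal have equal colors exactly when they have equal heights. So $h$ is constant on $V_1\setminus U$, and we normalize it to be 1 there.

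Reducing $h$ modulo 4 gives spins $s$ on $V_1$ and $s'$ on $V_0$. This is a bijection onto the pairs $(s,s')$ with $s=+1$ outside $U$ such that every face has a diagonal with equal spins.

Let $U'\subset V_0$ be the set of neighbors of $U$. Given $s$, the only constraint on $s'$ is that it agree along the $d(s)$ edges of $G_0$ that cross a disagreement of $s$. These edges form a plane graph on $U'$ with $k_{\rm fin}(s)$ bounded faces. By Euler's formula this graph has $|U'|-d(s)+k_{\rm fin}(s)$ components. Each component allows two values of $s'$, which gives the weight in $\nu^+_U$.
\end{proof}

We use Holley's criterion in the following form \cite[Theorem~4.8]{GHM}. Let $\nu,\nu'$ be strictly positive measures on $\{\pm1\}^W$. Suppose that for each $w$, the conditional odds of $+1$ at $w$ under $\nu$ given $s$ are at most those under $\nu'$ given $s'$, whenever $s\le s'$ off $w$. Then $\nu'$ stochastically dominates $\nu$.

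An \emph{$r$-arm} at $y$ is a path of constant spin inside $W_r(y)$, from $y$ to a vertex that has a $G_1$-neighbor outside $W_r(y)$.

\begin{lemma}[Bound on arms]\label{L:arm}
Let $W_r(y)\subset U$. Under $\nu_U$ or $\nu_U^+$, conditionally on the spins outside $W_r(y)$, an $r$-arm at $y$ has probability at most $2\theta_1(r)$.
\end{lemma}

\begin{proof}
For $w\in V_1$ and $S\subset V_1\setminus\{w\}$, let $\psi(w,S)$ be the number of edges from $w$ to $S$ minus the number of components of $G_1[S]$ that these edges meet. It is increasing in $S$. Indeed, adding a neighbor of $w$ adds at least one edge and at most one component, while adding other vertices can only merge components.

Under each of $\nu_U$, $\nu_U^+$ and $\nu_{W_r(y)}^+$, the conditional odds of $s_w=+1$ are
\[
2^{\psi(w,S^+)-\psi(w,S^-)},
\]
where $S^\pm$ is the set of other vertices that carry the spin $\pm1$. Putting $+1$ on all of $V_1\setminus W_r(y)$ enlarges $S^+$ and shrinks $S^-$. So Holley's criterion shows that $\nu^+_{W_r(y)}$ dominates the conditional law. By Lemma~\ref{L:spin}, an arm of spin $+1$ has conditional probability at most $\theta_1(r)$. The same argument applies to $-s$.
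\end{proof}

The next bound is what will let us control defects at positive temperature.

\begin{lemma}[Subgraphs with sources]\label{L:source}
Let $\Gamma$ range over the spanning subgraphs of $G_1[U]$. Then $Z_U=\sum_{\odd(\Gamma)=\emptyset}2^{k(\Gamma)}$. For every $O\subset U$ and every increasing family $\mathcal X$ of subgraphs,
\[
\sum_{\Gamma\in\mathcal X,\ \odd(\Gamma)=O}2^{k(\Gamma)}\ \le\ Z_U\,\nu_U\big(\eta(s)\in\mathcal X\big).
\]
\end{lemma}

\begin{proof}
There are $2^{k(\Gamma)}$ configurations $s$ with $\Gamma\subset\eta(s)$. For fixed $s$, the number of $\Gamma\subset\eta(s)$ with $\odd(\Gamma)=O$ is either $0$ or $2^{\cyc(\eta(s))}$, and it is the latter if $O=\emptyset$. Exchange the two sums.
\end{proof}

\subsection{Bounds on crossings}\label{S:blocks}

By periodicity, graph distances in $G_0$ and $G_1$ are comparable at large scales to distances in the plane. Also, filling in the holes of a square enlarges it by a bounded amount, since a vertex far enough outside can escape along translates of a fixed path.

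We may therefore fix a large integer $C_0$ such that, with $n:=C_0r$, each $W_r(y)$ and all its incident edges lie within distance $n/4$ of $y$, and $U_L\subset[-L-n,L+n]^2$.

A \emph{block} is a point $z\in\Z^2$, to which we attach the squares
\[
B_z:=nz+[-n,n]^2,\qquad B_z':=nz+[-2n,2n]^2 .
\]
Blocks at distance 1 are adjacent. At most $25^j$ connected sets of $j$ blocks contain a given block. The blocks $z$ for which $B_z$ contains a vertex of a given connected subgraph of $G_1$ form a connected set. A subgraph \emph{crosses} $z$ if it contains a path from $B_z$ to the complement of $B_z'$.

\begin{lemma}[Bound on crossings]\label{L:cross}
Let $J$ be a set of blocks whose squares $B'_z$ are disjoint and satisfy $V_1\cap B_z'\subset U$. Under $\nu_U$ or $\nu_U^+$, the probability that paths of constant spin cross all $z\in J$ is at most $(C_1r\theta_1(r))^{|J|}$. The constant $C_1$ depends only on $G$.
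\end{lemma}

\begin{proof}
A crossing of $z$ uses an edge that meets the boundary of $nz+[-\frac32n,\frac32n]^2$. So it yields an $r$-arm at one of $O(r)$ vertices $y$, all with $W_r(y)\subset B_z'$. The existence of such an arm depends only on the spins in $B'_z$. Apply Lemma~\ref{L:arm} to the blocks one at a time.
\end{proof}

Suppose now that $\liminf_r r\theta_1(r)=0$. Fix $r$, and hence $n$, so that
\begin{equation}\label{eps}
C_1r\theta_1(r)\le\eps_*:=200^{-4025}.
\end{equation}

The first assertion of Lemma~\ref{L:box} follows at once. For large $R$, an $R$-arm at $y$ crosses a connected set of $j=\lfloor cR/n\rfloor$ blocks that starts at $y$ and lies well inside $W_R(y)$. At least $j/25$ of these blocks are congruent modulo 5, and so have disjoint squares $B'_z$. Hence $\theta_1(R)\le(25\,\eps_*^{1/25})^j$.

\subsection{Comparison with the Ising model}

\begin{proof}[Proof of Lemma~\ref{L:ising}]
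Contract $V_1\setminus W_r(y)$ to a vertex $o$ and delete loops. For spins $\tau$ on this graph and an edge $e=uv$, write $\tau_e=\tau_u\tau_v$. Give a pair $(s,\tau)$ the weight
\[
\prod_e\big(1+\tau_e\one_{s_e=1}\big).
\]
Expanding the product and summing over $\tau$ counts subgraphs of $\eta(s)$ with prescribed odd vertices. This shows that $\langle\tau_y\tau_o\rangle$ is the $\nu^+_{W_r(y)}$-probability that $\eta(s)$ joins $y$ to $o$.

In the variables $\tau$ and $\tau':=s\tau$, the edge weight is $\one_{\tau_e=1}+\one_{\tau'_e=1}$. Expanding again, $\langle\tau_y\tau_o\rangle$ is the probability that $y$ is joined to $o$ in a random edge set $\xi$ with weight $2^{k(\xi)+k(\xi^c)}$.

The factor $2^{k(\xi^c)}$ multiplies the conditional odds of an edge by 1 or 2. By Holley's criterion, $\xi$ is dominated by the measure with weight $2^{|\xi|+k(\xi)}$. This is the wired random-cluster measure with $q=2$ and $p=\frac23$, which represents the Ising model with $\tanh J=\frac12$.

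By hypothesis this model is subcritical. On a quasi-transitive graph, the subcritical wired probability of connecting to the boundary of a ball decays exponentially in the radius \cite[Theorem~1.2 and the remark after it]{DRT}.
\end{proof}

\section{The Euclidean case at positive temperature}\label{S:pos}

We now work on $H_L$ in zero field, and write $U=U_L$.

\subsection{Contour model}

Let $\Gamma$ be the spanning subgraph of $G_1[U]$ formed by the edges that separate different colors on $V_0$. Its components, including isolated vertices, are the \emph{contours}. This follows \cite{KSS}. A \emph{defect} is a vertex of $U$ that lies on a monochromatic edge of $G$. We write $D$ for the set of defects, and call a contour \emph{defective} if it meets $D$.

For a contour $\gamma$ and a set $D'$ of its vertices, consider the colorings of the vertices and the faces of $\gamma$ such that the unbounded face has a prescribed color, the two sides of each edge differ, and the defect set is $D'$. Let $w(\gamma,D')$ be their total Boltzmann weight. By color symmetry it does not depend on the prescribed color.

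All vertices identified to $\pa$ lie in the unbounded face of $\Gamma$. Coloring the nested contours from the outside in, we get
\begin{equation}\label{product}
\Pb_0(\Gamma,D)\propto\prod_{\gamma}w(\gamma,D\cap\gamma).
\end{equation}

\begin{lemma}[Contour weights]\label{L:weight}
There is $C_2$, depending only on $G$, such that
\[
w(\gamma,D')\le2\,(C_2x)^{|D'|}\,\one_{\odd(\gamma)\subset D'},
\]
with equality when $D'=\emptyset$.
\end{lemma}

\begin{proof}
If $y$ is not a defect, the faces around $y$ avoid the color $\sig_y$, so they alternate between the other two colors. Hence $y$ has even degree. Two non-defects joined by an edge of $\gamma$ have the same color, namely the one missing from the two sides of that edge. So a component of $\gamma\setminus D'$ and the faces that touch it can be colored in at most six ways.

If $D'=\emptyset$ and all degrees are even, then the faces are two-colorable. There are then exactly two colorings with the prescribed outer color.

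If $D'\ne\emptyset$, let $d$ be the maximal degree of $G$. Then $\gamma\setminus D'$ has at most $d|D'|$ components. Each defect and its faces can be colored in at most $3^{d+1}$ ways, and each defect costs at least one factor $x$. Thus $C_2=6^d3^{d+1}$ works.
\end{proof}

\subsection{Bounds on contours}

We keep $r$ and $n$ as in \eqref{eps}, and take $L=\ell n$ with $\ell\ge24$. Let $b:=|V_1\cap B_0|$, and choose $\beta_0$ so that
\begin{equation}\label{beta0}
(1+2C_2x/\eps_*)^b\le2\qquad\text{for all }\beta\ge\beta_0 .
\end{equation}

\begin{lemma}[Exponential bound on contours]\label{L:tail}
There are $c,C>0$, independent of $\ell$ and of $\beta\ge\beta_0$, such that for all $y\in U\cap[-0.6L,0.6L]^2$ and $R>0$,
\[
\Pb_0(\text{the contour of $y$ has diameter at least }R)\le Ce^{-cR}.
\]
\end{lemma}

\begin{proof}
Consider the blocks $z$ for which $B_z$ meets $U$. Call $z$ \emph{bad} if $B_z'$ contains a defect or $\Gamma$ crosses $z$. Call $z$ \emph{interior} if $V_1\cap B'_z\subset U$. If $B_z$ contains a vertex of a defective contour, then $z$ is bad, because that contour either lies in $B_z'$ or crosses $z$.

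Fix a connected set $A$ of blocks, and let $A^\circ$ be the set of its interior blocks. We claim that
\begin{equation}\label{peierls}
\Pb_0(A\text{ is a component of the set of bad blocks})\le2^{|A|}\eps_*^{|A^\circ|/25}.
\end{equation}

Put $\hat A:=\bigcup_{z\in A}B_z$ and $\hat A':=\bigcup_{z\in A}B'_z$. Condition on the defective contours that have no vertex in $\hat A'$, together with their defects. Let $U'$ be what remains of $U$ after their vertices are removed. By \eqref{product}, the remaining pair $(\Gamma',D')$ lives on $G_1[U']$ and has the same product weights. Its only constraint is that each defective contour has a vertex in $\hat A'$. In particular, all configurations without defects are allowed. By Lemmas~\ref{L:source} and \ref{L:weight}, the normalizing constant is at least $Z_{U'}$.

Suppose that $A$ is a component of the bad blocks. Each $B'_z$ is covered by $B_z$ and the squares $B_{z'}$ of the adjacent blocks. So a defective contour with a vertex in $\hat A'$ has all its blocks in $A$, and hence $D'\subset\hat A$. Moreover, for each $z\in A$, either $B'_z$ meets $D'$ or $\Gamma'$ crosses $z$.

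Choose $A^*\subset A^\circ$ within one residue class modulo 5, with $|A^*|\ge|A^\circ|/25$. Fix $D'$, and fix the set $\odd(\Gamma')\subset D'$, for which there are at most $2^{|D'|}$ choices. Then $\Gamma'$ must cross every $z\in A^*$ with $B'_z\cap D'=\emptyset$. There are at least $|A^*|-|D'|$ such blocks, and each satisfies $V_1\cap B'_z\subset U'$. By Lemmas~\ref{L:weight}, \ref{L:source} and \ref{L:cross}, the total weight of these configurations is at most
\[
(C_2x)^{|D'|}\,Z_{U'}\,\eps_*^{|A^*|-|D'|}.
\]
The conditional probability is therefore at most
\[
\eps_*^{|A^*|}\sum_{D'\subset V_1\cap\hat A}(2C_2x/\eps_*)^{|D'|}
\le\eps_*^{|A^*|}(1+2C_2x/\eps_*)^{b|A|}.
\]
With \eqref{beta0}, this proves \eqref{peierls}.

Blocks that are not interior satisfy $\ell-1\le\|z\|\le\ell+2$, so there are at most $40\ell$ of them. Let $A$ contain a block $z$ with $y\in B_z$, so that $\|z\|\le2\ell/3$. If $A\ne A^\circ$, then $|A^\circ|\ge\ell/4$ by connectedness. In all cases $|A|\le161|A^\circ|$, and the right side of \eqref{peierls} is at most $100^{-|A|}$.

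Thus $z$ lies in a bad component of size $j$ with probability at most $4^{-j}$. A contour of diameter $R>5n$ crosses every block $z$ for which $B_z$ contains one of its vertices, and there are at least $R/(3n)$ such blocks. The lemma follows.
\end{proof}

\subsection{Large clusters in a box}

\begin{proof}[Proof of Lemma~\ref{L:box}]
The decay of $\theta_1$ was proved in Section~\ref{S:blocks}. For the second assertion, let $N$ be a large constant and let $L$ be large compared with $N$. Take $p,p'\in\Z^2\cap[-L/4,L/4]^2$ with $\|p-p'\|\ge L/5$, and put
\[
S:=[-L/2,L/2]^2,\qquad\Delta:=p+[-2N,2N]^2,\qquad\Delta':=p'+[-2N,2N]^2 .
\]
Let $\Gi$ be the event that every contour $\gamma$ meeting $S$ satisfies
\[
\diam\gamma<\tfrac1{10}\max\big\{N,\dist(\gamma,\{p,p'\})\big\}.
\]
By Lemma~\ref{L:tail} and a union bound, we can fix $N$ so that $\Pb_0(\Gi)\ge\frac9{10}$, uniformly in $p,p',L$ and $\beta\ge\beta_0$.

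Suppose that $\Gi$ occurs. For each contour $\gamma$ that meets $S$, let $\bar\gamma$ be the union of $\gamma$ and its bounded faces. These compact sets are disjoint or nested. Those that meet $\Delta\cup\Delta'$ have diameter less than $N/4$.

No contour separates two points of $S\setminus\bigcup\bar\gamma$. Hence these points lie in a single face of $\Gamma$. The vertices of $V_0$ in this face form a connected subgraph of $G_0$ and have a common color $k$.

The sets $\bar\gamma$ cannot cover the connected square $p+[-N,N]^2$, and the same holds at $p'$. So the face has vertices within bounded distance of both squares. It follows that each of $\Delta$ and $\Delta'$ contains a $G_0$-path of color $k$ with diameter at least $N/2$. Conversely, a monochromatic $G_0$-path of this diameter in $\Delta$ or $\Delta'$ crosses no contour and fits in no $\bar\gamma$. It therefore has color $k$.

Let $X$ be the indicator that $\Delta$ contains such a path of color 1, minus the indicator that it contains one of color 2. Define $X'$ in the same way from $\Delta'$. On $\Gi$ we have $XX'=\one_{k\ne3}$, so color symmetry gives
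\[
\E_0[XX']\ge\tfrac23\cdot\tfrac9{10}-\tfrac1{10}=\tfrac12 .
\]

Suppose that no $\{1,2\}$-cluster meets both $\Delta$ and $\Delta'$. Exchanging the colors 1 and 2 on all clusters that meet $\Delta$ preserves the law given $\Fi$, negates $X$, and fixes $X'$. So this event contributes zero to $\E_0[XX']$.

With probability at least $\frac12$, some $\{1,2\}$-cluster therefore meets both squares. Such a cluster has at least $cL$ vertices, whether or not it contains $\pa$. Summing over $p$ completes the proof, since each vertex lies in at most $(4N+1)^2$ of the squares $\Delta$.
\end{proof}

\section{Positive magnetization}\label{S:magnet}

The first proof uses the familiar fact that aligning all large clusters costs little entropy.

\begin{proof}[Proof of Lemma~\ref{L:magnet}]
Let $\mathcal A$ be the event that all clusters in $\Li_\kappa$ are aligned. There are at most $|V(H)|/\kappa$ of them, so $\Pb_0(\mathcal A\mid\Fi)\ge2^{-|V(H)|/\kappa}$. Conditioning on $\mathcal A$ raises the mean of $\zeta_v\one_{\sig_v=1}$ by $\frac12$ for $v\in\Li_\kappa$, and leaves it unchanged for other $v$. By Jensen's inequality,
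\[
\E_0[e^{tM}\mid\Fi]\ge2^{-|V(H)|/\kappa}\exp\Big(t\,\E_0[M\mid\Fi]+\frac t2\sum_{v\in\Li_\kappa}\lambda_v\Big).
\]
Since $\E_0M=0$, a second use of Jensen's inequality gives
\[
\varphi(t):=\log\E_0e^{tM}\ge\frac t2\,\E_0\sum_{v\in\Li_\kappa}\lambda_v-\frac{|V(H)|\log2}{\kappa}.
\]
The function $\varphi$ is convex with $\varphi(0)=0$. Hence $\E_tM=\varphi'(t)\ge\varphi(t)/t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:edge}]
We prove the comparison in both directions, with $u\in V_0$ and $v\in V_1$. Put $P_{ab}:=\mu_t(\sig_u=a,\sig_v=b)$. Let $P'_{ab}$ be the same probability on the graph with one edge $uv$ deleted. Then $P_{ab}$ is proportional to $x^{\one_{a=b}}P'_{ab}$.

The second inequality in \eqref{griff} gives $P'_{aa}+P'_{bb}\le P'_{ab}+P'_{ba}$ for each pair $a\ne b$. Summing over the three pairs, we get
\[
2\sum_aP'_{aa}\le\sum_{a\ne b}P'_{ab}.
\]
This proves the first assertion.

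Next multiply the first inequality in \eqref{griff} by the indicator that the other vertex has color 3, or by the indicator that it does not, and take expectations. With the symmetry of the colors 2 and 3, this yields
\[
P_{12}\ge P_{23}\ge P_{21},\qquad|P'_{11}-P'_{22}|\le P'_{12}-P'_{21}.
\]
Put $\rho:=P_{12}-P_{21}\ge0$. Then $|P_{11}-P_{22}|\le x\rho$, and
\[
m_u=\rho+(P_{11}-P_{22})+(P_{12}-P_{23}),\qquad
m_v=\rho-(P_{11}-P_{22})+(P_{23}-P_{21}).
\]
The last bracket in each formula lies in $[0,\rho]$. So both $m_u$ and $m_v$ lie in $[(1-x)\rho,(2+x)\rho]$.
\end{proof}

\section{Self-duality}\label{S:dual}

\begin{proof}[Proof of Theorem~\ref{T:dual}(i)]
Let $r\ge1$ and $n=C_0r$. Take a uniform proper coloring of $H_L$ with $L$ large. By Lemmas~\ref{L:weight}, \ref{L:source} and \ref{L:cross} with $x=0$, the graph $\Gamma$ crosses the block $0$ with probability at most $C_1r\theta_1(r)$.

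Suppose that it does not. Then the contours with a vertex in $B_0$ lie in $B_0'$. In the subgraph of $G_1$ induced by their vertices, take the component containing the vertices near the origin. No edge leaving this component belongs to $\Gamma$. Its outer boundary is thus dual to a monochromatic circuit of $G_0$. For large $r$, this circuit surrounds $[-n/2,n/2]^2$ and stays within bounded distance of $B'_0$. It crosses the positive horizontal axis, so it contains a monochromatic path from one of $O(r)$ vertices $y\in V_0$ to the complement of $W_r(y)$.

The vertices identified to $\pa$ form a connected subset of $G_0$, because $V_1\setminus U_L$ is connected. So Lemmas~\ref{L:spin} and \ref{L:arm} apply with the sublattices exchanged. They bound the probability of such a path by $Cr\theta_0(r)$. Hence
\[
1\le C_1r\theta_1(r)+Cr\theta_0(r)
\]
for large $r$. Small $r$ only affect the constant.

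Finally, Lemma~\ref{L:spin} shows that $\theta_i$ depends only on the abstract graph $G_i$. If $G_0\cong G_1$, then $\theta_0=\theta_1$, and $G$ is critical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dual}(ii)]
The lattice $G$ is obtained from the square-lattice quadrangulation as follows. In each face $u,y,v,y'$, with $u,v\in V_0$, insert a path $y,w,z,w',y'$ and join $z$ to $u$ and to $v$. This adds two vertices to $V_0$ and one to $V_1$. There are two such faces per unit cell, which gives the ratio $5:3$. The graph $G_0$ is simple while $G_1$ has double edges, so $G_0\not\cong G_1$.

Pass to heights and sum over $h(w),h(z),h(w')$. Up to translation and reflection of the heights, there are three cases:
\[
\begin{array}{c|c}
(h(u),h(y),h(v),h(y'))&\text{number of extensions}\\ \hline
(0,1,2,1)&2\cdot2=4\\
(0,1,0,-1)&2+2=4\\
(0,1,0,1)&4+1=5
\end{array}
\]
In a face cut by the boundary circuit, the inner part touches only one original vertex off the circuit. By reflection symmetry its weight is constant. The heights on the original vertices thus form the six-vertex model with $a=b=4$ and $c=5$, under flat boundary conditions.

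For $a=b\le c\le a+b$, the variance of the height at a fixed site tends to infinity as the boundary recedes \cite{DKMO,GL}. The same then holds at every fixed vertex $v$ of $G$.

The law $p_j:=\Pb(h(v)=j)$ is log-concave on its parity class. We recall the cluster-swapping proof \cite{Sheffield,CPST}. Let $i\le j$ belong to this class, and let $h,h'$ be height functions with $h(v)=j+2$ and $h'(v)=i-2$. Put $d:=j-i+2$. On the component of $v$ in $\{h-h'>d\}$, replace $(h,h')$ by $(h'+d,h-d)$. This map is injective, and it produces height functions with values $j$ and $i$ at $v$. Hence $p_{j+2}p_{i-2}\le p_jp_i$.

A log-concave law is unimodal, and its largest atom tends to zero as its variance diverges. So $h(v)$ becomes uniform modulo 3.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Babai} L.~Babai, The growth rate of vertex-transitive planar graphs, \emph{Proc.\ 8th ACM-SIAM Symposium on Discrete Algorithms} (1997), 564--573.

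\bibitem{BS} I.~Benjamini and O.~Schramm, Percolation in the hyperbolic plane, \emph{J.\ Amer.\ Math.\ Soc.} 14 (2001), 487--507.

\bibitem{CPST} N.~Chandgotia, R.~Peled, S.~Sheffield and M.~Tassy, Delocalization of uniform graph homomorphisms from $\Z^2$ to $\Z$, arXiv:1810.10124.

\bibitem{CD} D.~Cimasoni and H.~Duminil-Copin, The critical temperature for the Ising model on planar doubly periodic graphs, \emph{Electron.\ J.\ Probab.} 18 (2013), no.~44.

\bibitem{Codello} A.~Codello, Exact Curie temperature for the Ising model on Archimedean and Laves lattices, arXiv:1008.4720.

\bibitem{DKMO} H.~Duminil-Copin, A.~Karrila, I.~Manolescu and M.~Oulamara, Delocalization of the height function of the six-vertex model, arXiv:2012.13750.

\bibitem{DRT} H.~Duminil-Copin, A.~Raoufi and V.~Tassion, Sharp phase transition for the random-cluster and Potts models via decision trees, \emph{Ann.\ of Math.} 189 (2019), 75--99.

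\bibitem{FS19} O.~Feldheim and Y.~Spinka, Long-range order in the 3-state antiferromagnetic Potts model in high dimensions, arXiv:1511.07877.

\bibitem{FS99} S.\,J.~Ferreira and A.\,D.~Sokal, Antiferromagnetic Potts models on the square lattice: a high-precision Monte Carlo study, \emph{J.\ Stat.\ Phys.} 96 (1999), 461--530.

\bibitem{Fisher} M.\,E.~Fisher, Critical temperatures of anisotropic Ising lattices II, \emph{Phys.\ Rev.} 162 (1967), 480--485.

\bibitem{GHM} H.-O.~Georgii, O.~H\"aggstr\"om and C.~Maes, The random geometry of equilibrium phases, in \emph{Phase Transitions and Critical Phenomena}, vol.~18, Academic Press, 2001.

\bibitem{GL} A.~Glazman and P.~Lammers, Delocalisation and continuity in 2D: loop O(2), six-vertex, and random-cluster models, arXiv:2306.01527.

\bibitem{GP} A.~Glazman and R.~Peled, On the transition between the disordered and antiferroelectric phases of the 6-vertex model, arXiv:1909.03436.

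\bibitem{Hempel} J.~Hempel, Residual finiteness of surface groups, \emph{Proc.\ Amer.\ Math.\ Soc.} 32 (1972), 323.

\bibitem{Huang} Y.~Huang, K.~Chen, Y.~Deng, J.\,L.~Jacobsen, R.~Koteck\'y, J.~Salas, A.\,D.~Sokal and J.\,M.~Swart, Two-dimensional Potts antiferromagnets with a phase transition at arbitrarily large $q$, \emph{Phys.\ Rev.\ E} 87 (2013), 012136.

\bibitem{KSS08} R.~Koteck\'y, J.~Salas and A.\,D.~Sokal, Phase transition in the three-state Potts antiferromagnet on the diced lattice, \emph{Phys.\ Rev.\ Lett.} 101 (2008), 030601.

\bibitem{KSS} R.~Koteck\'y, A.\,D.~Sokal and J.\,M.~Swart, Entropy-driven phase transition in low-temperature antiferromagnetic Potts models, \emph{Comm.\ Math.\ Phys.} 330 (2014), 1339--1394; arXiv:1205.4472.

\bibitem{Lis} M.~Lis, On spins, percolation and height functions, \emph{Electron.\ J.\ Probab.} 27 (2022).

\bibitem{LDJS} J.-P.~Lv, Y.~Deng, J.\,L.~Jacobsen and J.~Salas, The three-state Potts antiferromagnet on plane quadrangulations, arXiv:1804.08911.

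\bibitem{LDJSS} J.-P.~Lv, Y.~Deng, J.\,L.~Jacobsen, J.~Salas and A.\,D.~Sokal, Duality and the universality class of the three-state Potts antiferromagnet on plane quadrangulations, \emph{Phys.\ Rev.\ E} 97 (2018), 040104(R).

\bibitem{PV} C.-E.~Pfister and Y.~Velenik, Random-cluster representation of the Ashkin--Teller model, \emph{J.\ Stat.\ Phys.} 88 (1997), 1295--1331.

\bibitem{Sheffield} S.~Sheffield, Random surfaces, \emph{Ast\'erisque} 304 (2005).

\bibitem{WSK} J.-S.~Wang, R.\,H.~Swendsen and R.~Koteck\'y, Antiferromagnetic Potts models, \emph{Phys.\ Rev.\ Lett.} 63 (1989), 109--112.

\end{thebibliography}

\end{document}
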